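# Allocating a pool of servers to within a constant factor of optimum, and the limits of station indices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pool of servers is shared dynamically among queues whose service rates show diminishing returns to team size. Glazebrook, Hodge and Kirkbride proposed an index heuristic for this problem and supported it by experiments with two stations. We give a guarantee for any number of stations, any holding costs and any load. When marginal returns are convex, an explicit convex program yields a policy whose cost is at most a universal constant times the sum of the optimal cost and the cost of a logarithmic safety stock. For saturating service rates the guarantee is purely multiplicative. We also prove that no monotone index calibrated station by station can give such a guarantee.

*Key words:* approximation guarantee, conservation laws, dynamic resource allocation, index policy, queueing control.

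## 1. Introduction

Gittins [9] solved the classical bandit problem by calibrating each project in isolation. Whittle [21] used a Lagrangian relaxation to extend the calibration to restless projects. Glazebrook, Hodge and Kirkbride [10] took it on to divisible resources. Their leading example is a pool of servers shared by stations with concave service rates. They proved that each station is fully indexable, and found the resulting greedy index heuristic to be within 1% of optimum on nearly 10,000 two-station problems.

Subsequent guarantees have been asymptotic. Hodge and Glazebrook [12] extended the theorem of Weber and Weiss [20] to the greedy heuristic, under a global attractor hypothesis and with the number of projects tending to infinity. Further many-project results appear in [7, 19], and Li, Harchol-Balter and Berg [13] obtain mean field optimality when individual jobs have concave speedups. Niño-Mora [16] gives general conditions for indexability with several activity levels.

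For queues, heavy traffic theory [1, 18] treats one fixed system as its load tends to one. The trade-offs in [2, 15] concern a resource constrained on average. Guha, Munagala and Shi [11] give constant-factor guarantees for special restless bandits with rewards, and Whittle's index is known to fail badly in certain other models [8, 11]. For the server pool, we know of no policy shown to be near-optimal uniformly in the size, costs and load of the system. This paper supplies one.

In Section 2 we introduce a convex program with one variable per station. Its objective has two terms. One plays the part of Whittle's relaxation. The other generalizes the conservation laws [5] behind the $c\mu$-rule. Theorem 2 states that this program determines the optimal cost up to a universal factor and a safety stock.

Section 3 contains the proof. The policy runs an independent virtual queue for each station on a delayed clock, and meets the resource constraint by varying the delays. It draws on the emulation of a virtual system [17], echelon stocks [4], leaky-bucket regulation [6] and logarithmic safety stocks [1].

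In Section 4 we show that every monotone station index, including that of [10], is arbitrarily far from optimal on some system from a family studied in [10]. Section 5 discusses further work.

## 2. A model for the allocation of a pool of servers

Customers arrive at $K$ stations in independent Poisson streams of rates $\lambda_k>0$. There are $S$ servers. While $a$ of them are deployed at a nonempty station $k$, it completes services at exponential rate $\mu_k(a)$. A policy may use the past and may randomize. Its cost is the upper limit of the expected time average of $\sum_k h_kN_k(t)$, where $h_k>0$ and $N_k$ is the head count, starting from an empty system. The infimum of the cost is $C^{\rm opt}$.

We interpolate $\mu_k$ linearly and put
$$\phi_k(r)=\inf\{a\ge0:\mu_k(a)\ge r\}\quad(r\in\mathbb R),\qquad a_k^0=\phi_k(\lambda_k).$$

**Assumption 1.** The marginal returns $\mu_k(a+1)-\mu_k(a)$, $a=0,1,\dots$, are positive, nonincreasing and convex in $a$. Further, $0\le\mu_k(0)\le\lambda_k<\sup\mu_k$ and $\sum_k(\lfloor a_k^0\rfloor+1)\le S$.

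The last condition is a slight weakening of the stability assumption of [10]. Convexity of marginal returns is an additional requirement. It holds for linear, power and logarithmic rates, and for the families $\mu a/(a+\nu)$ and $\mu(1-e^{-\eta a})$ used in [10].

We may use real allocations with $\sum a_k\le S$. To implement them, draw $\omega$ uniformly on $[0,1)$ and give station $k$
$$\lfloor a_1+\dots+a_k+\omega\rfloor-\lfloor a_1+\dots+a_{k-1}+\omega\rfloor$$
servers, redrawing $\omega$ at each epoch of a uniformizing Poisson process. Relative to the history which omits $\omega$, services then occur at the interpolated rates.

Let $1/w_k$ be the right derivative of $\mu_k$ at $a_k^0$, so that $w_k$ is the marginal server time per customer. Write
$$\rho_k=w_k\lambda_k,\qquad v_k=w_k^2\lambda_k,\qquad c_k=h_k/w_k,$$
$$f_k=\lfloor a_k^0\rfloor+1-a_k^0,\qquad \varepsilon=S-\sum_k a_k^0\ \ge\ \sum_k f_k .$$
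Label the stations so that $c_1\ge\dots\ge c_K>c_{K+1}=0$.

Varying a service rate wastes server time. We measure this waste by
$$\psi_k(u)=\phi_k(\lambda_k+u/w_k)-a_k^0-u\qquad(u\in\mathbb R),$$
$$\ell_k(\alpha)=\alpha-w_k\{\mu_k(a_k^0+\alpha)-\lambda_k\}\qquad(\alpha\ge0).$$
Station subscripts will often be dropped. We write $x\lesssim y$ if $x$ is at most a universal constant times $y$.

**Lemma 1.**

(i) *The function $\psi$ is convex and nonnegative, with $\psi(0)=0$. It is 1-Lipschitz on $(-\infty,0]$, and $x-\rho\le\psi(-x)\le x$ for $x\ge0$.*

(ii) *The function $\ell$ is convex, nondecreasing and 1-Lipschitz, with $\ell(0)=0$ and $\ell\le\psi$.*

(iii) *For $s\ge1$, we have $\ell(s\alpha)\le8s^2\{\ell(\alpha)+f\}$.*

*Proof.* Parts (i) and (ii) follow from concavity of $\mu$, which also gives $a^0\le\rho$.

For (iii), write $\ell(\alpha)=G(\alpha-f)$ with $G(x)=\sum_{i\ge0}\kappa_i(x-i)^+$. By Assumption 1 the $\kappa_i$ are nonnegative and nonincreasing. Thus $G'(sx)\le2sG'(x)$, and so $G(sx)\le2s^2G(x)$. If $\alpha\ge2f$, use $s\alpha-f\le2s(\alpha-f)$. Otherwise $\ell(s\alpha)\le s\alpha\le2sf$. ∎

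A station allowed to waste $b$ servers on average has *flexibilities*
$$\delta_k(b)=\max\{x\ge0:\psi_k(x)+\psi_k(-x)\le b\},$$
$$\delta_k^-(b)=\max\{x\ge0:\psi_k(-x)\le b\}.$$
Both are concave and nondecreasing in $b$. Also $\delta\le\delta^-$ and $b\le\delta^-(b)\le\rho+b$. Put
$$n_k(b)=\frac{\rho_k}{\delta_k(b)}+\sum_{j\ge0}\frac{\rho_k}{\delta_k^-(2^jb)} .$$

**Definition 1.** A *budget* is a vector $\mathbf b$ with $b_k\ge f_k$ and $\sum b_k\le3\varepsilon$. Its *value* is
$$\Phi(\mathbf b)=\sum_kh_kn_k(b_k)+\sum_i(c_i-c_{i+1})\frac{v_1+\dots+v_i}{\Delta_i},\tag{1}$$
where $\Delta_i=\varepsilon+\sum_{l>i}\delta_l(b_l)$. We write $\Phi^*$ for the minimum of this convex function over budgets.

The second sum in (1) can also be written as
$$\sum_kv_k\int_0^{c_k}\frac{dc}{\Delta(c)},\qquad \Delta(c)=\varepsilon+\sum_{l:c_l<c}\delta_l(b_l).\tag{2}$$

Define the load $\bar\rho<1$, the saturation ratio $M\le\infty$ and the safety stock $\Lambda$ by
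$$\bar\rho=\inf\Big\{x>0:\sum_k\phi_k(\lambda_k/x)\le S\Big\},\qquad M=\max_k\frac{\sup\mu_k}{\lambda_k},$$
$$\Lambda=\min\Big\{\log\frac2{1-\bar\rho},\ \log2M\Big\}.$$

**Theorem 2 (Uniform near-optimality).** *Suppose that Assumption 1 holds.*

(i) *We have $\Phi^*\lesssim C^{\rm opt}+\Lambda\sum_kh_k$.*

(ii) *For every budget $\mathbf b$, the clock policy of Section 3.2 is admissible and has cost $\lesssim\Phi(\mathbf b)$.*

*Hence the clock policy of a minimizing budget has cost $\lesssim C^{\rm opt}+\Lambda\sum_kh_k$. If $M<\infty$, its cost is $\lesssim M\log(2M)\,C^{\rm opt}$.*

The last assertion follows from the others. Under a stable policy each station is nonempty for a fraction at least $1/M$ of the time, so $\sum h_k\le MC^{\rm opt}$.

**Remark.** The constants do not depend on $K$, $S$, the holding costs, the service rates or the load. The problem sets tabulated in [10] have $M\le3.2$. With linear service rates, the second sum in (1) is the cost of the $c\mu$-rule up to a constant factor. In general, the stations cheaper than $i$ can lend only their flexibilities, and these take the place of their loads.

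## 3. A near-optimal policy for the pool

### 3.1. A lower bound for all policies

Take any policy of finite cost, and a limit point of the time-averaged laws of $(\mathbf N,\mathbf a)$. Under this law, $\sum h_k\mathbb EN_k$ is at most the cost, and the generator applied to any bounded function has mean zero. Put
$$u_k=w_k\{\mu_k(a_k)I(N_k>0)-\lambda_k\}.$$
Indicator test functions give
$$\mathbb E[u_k;N_k\le n]=-\rho_k\mathbb P(N_k=n),\qquad \mathbb Eu_k=0.\tag{3}$$
Moreover $u_k+\psi_k(u_k)\le a_k-a_k^0$, and hence $\sum u_k\le\varepsilon$.

For a set $F$ of stations, let $X_F$, $U_F$ and $V_F$ be the sums over $F$ of $w_kN_k$, $u_k$ and $v_k$. Let $w_F=\max_Fw_k$.

**Lemma 3.** *If $0<\theta\le1/w_F$, then*
$$\theta V_F\,\mathbb Ee^{-\theta X_F}\le e\,\mathbb EU_F^+ .$$
*In particular, $\mathbb EX_F+w_F\ge V_F/(e^2\,\mathbb EU_F^+)$.*

*Proof.* We have $e^x-1\ge x$, and $e^{-x}-1\ge-x+x^2/e$ on $[0,1]$. So the generator applied to $e^{-\theta X_F}$ is at least
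$$e^{-\theta X_F}(\theta U_F+\theta^2V_F/e).$$
Take means and use $\mathbb EU_F^-=\mathbb EU_F^+$. For the second claim, take $1/\theta=\mathbb EX_F+w_F$ and apply Jensen's inequality. ∎

*Proof of Theorem 2(i).* Choose the budget
$$b_k=\mathbb Ea_k-a_k^0+f_k+\varepsilon\rho_k\Big/\sum_l\rho_l .$$
Since $\mathbb E\psi_k(u_k)\le b_k$, Jensen's inequality gives $\mathbb Eu_k^+=\mathbb Eu_k^-\le\delta_k(b_k)$.

For $F=\{1,\dots,i\}$ we have $U_F\le\varepsilon+\sum_{l>i}u_l^-$, so $\mathbb EU_F^+\le\Delta_i$. By Lemma 3, the second sum in (1) is $\lesssim\sum h_k(\mathbb EN_k+1)$. Taking $F=\{k\}$ similarly gives $\rho/\delta(b)\lesssim\mathbb EN+1$.

It remains to bound the series in $n(b)$. Write $p(n)=\mathbb P(N=n)$ and $P(n)=\mathbb P(N\le n)$. By (3) and Jensen's inequality,
$$\frac{p(n)}{P(n)}\le\frac{\delta^-(b/P(n))}{\rho}.$$
Let $m_j$ be the least $n$ with $P(n)\ge2^{-j-1}$, and note that $m_0\le2\mathbb EN$.

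Suppose that $\delta^-(2^jb)\le\rho/8$. For $n\ge m_{j+1}$, concavity of $\delta^-$ gives
$$\log\frac{P(n)}{P(n-1)}\le\frac{8\delta^-(2^jb)}\rho .$$
Summing up to $n=m_j$ yields
$$\frac\rho{\delta^-(2^jb)}\le12(m_j-m_{j+1}+1).$$
This is trivially true as well when $\delta^-(2^jb)>\rho/8$. Use it for $2^jb\le\rho$, and use $\delta^-(y)\ge y$ for the remaining terms. We obtain
$$n(b)\lesssim\mathbb EN+\log(2+\rho/b).$$

Convexity of the $\phi_k$ gives $\sum\rho_l/\varepsilon\le\bar\rho/(1-\bar\rho)$. So the logarithm is at most $\log\{2/(1-\bar\rho)\}$.

If $M<\infty$, then $\ell(2M\rho)\ge M\rho$. By Lemma 1, either $b\ge\rho$ or $\rho/b\le64M\{\rho/\delta(b)\}^2$. So the logarithm is also $\lesssim\log2M+\mathbb EN$. ∎

### 3.2. The clock policy

Fix a budget and write $\delta_k=\delta_k(b_k)$. Let $L=400$, and let $\gamma\le1/2000$ be a universal constant chosen below. Until the final summation of costs, the constants in $\lesssim$ do not depend on $\gamma$.

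The idea is as follows. Each station follows a virtual queue which wastes little, but whose demand for servers fluctuates. Cheaper stations absorb the fluctuations by varying a stock of work which they hold back. These stations are grouped in blocks of geometrically decreasing flexibility. A block whose stock runs short borrows from later blocks and repays slowly.

For a path $F$, define its *envelope* of slope $x$ by
$$[F]_x(t)=\sup_{0\le s\le t}\{F(s)-x(t-s)\}.$$
This is the least majorant of $F$ which falls at rate at most $x$. It rises only when $F$ does, and no faster. All derivatives below hold almost everywhere.

**Step 1 (Static stations).** If $\delta_k\le100b_k$, give station $k$ the fixed allocation $a_k^0+\gamma(\delta_k+b_k)$. Its mean head count is then at most $\rho_k/(\gamma\delta_k)$.

These stations have total flexibility at most $300\varepsilon$. Deleting them therefore multiplies (2) by at most 301. From now on we keep only the other stations and compute $\Delta_k$ from them. They satisfy $100b<\delta\le2\rho$.

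**Step 2 (Virtual queues).** For station $k$, put
$$d=\gamma\min(\delta,\Delta_k),\qquad \eta_j=\min\{\gamma\delta^-(2^jb),\,2^jd\}/\rho\quad(j\ge0).$$
Thus $\eta_0=d/\rho$, and $\gamma b\le3d$. Let $j^*$ be the last $j$ with $\eta_j\le1/2$.

The *virtual queue* $Q_k$ is a stationary birth–death chain with birth rate $\lambda$ and death rates $r(n)$ as follows.

- State 0 forms zone $j^*+1$, and $r(0)=0$.
- Then come zones $j=j^*,\dots,0$, in that order. Zone $j$ has $\lceil L/\eta_j\rceil$ states, on which $r=\lambda(1-\eta_j)$.
- All higher states form the *top*, on which $r=\lambda(1+\eta_0)$.

Let $\pi$ be the stationary law, and let $y(n)=w\{r(n)-\lambda\}$. Then $\pi(y)=0$ and $y\le d$. In zone $j$ we have $y^-\le2\rho\eta_j$.

Going down through a zone reduces $\pi(n)$ by a factor of at least $e^L$. The top has $1/\eta_0$ times the mass of the highest state of zone 0. Consequently
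$$\pi(\text{zone }j)\le e^{-Lj},\qquad \mathbb EQ_k\lesssim\gamma^{-1}\{n_k(b_k)+\rho_k/\Delta_k\}.\tag{4}$$

The virtual queue is run on a clock $s_k(t)$, specified in Step 4. Write $y_k(t)=y(Q_k(s_k(t)))$, and define the station's *demand* by
$$e_k=\dot s_ky_k+\psi_k(-\dot s_ky_k^--40\gamma\delta_k).$$
Let $\bar e_k(t)$ be the $\pi$-average of this expression at the current speed $\dot s_k(t)$.

**Step 3 (Stocks).** Station $k$ occupies the interval $I_k=(\Delta_k,\Delta_k+\delta_k]$. Block $j$ is $B_j=(2^j\varepsilon,2^{j+1}\varepsilon]$. Put
$$D_j=\gamma2^j\varepsilon,\qquad \theta_{kj}=\frac{|I_k\cap B_j|}{|B_j|},\qquad j(k)=\lfloor\log_2(\Delta_k/\varepsilon)\rfloor-1 .$$
Thus $B_{j(k)}$ is the highest block lying wholly below $I_k$.

Among the stations with $j(k)=j$, all but the first have $I_k\subset B_{j+1}$. The first has $d_k\le4D_j$. Hence
$$\sum_{j(k)=j}d_k\le6D_j\qquad(j\ge-1).\tag{5}$$

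Stocks are defined for $0\le j\le J=\max_kj(k)$, and sums over blocks refer to this range. For each such $j$ we have $\sum_k\theta_{kj}=1$. Put
$$\Xi_j(t)=\sum_{j(k)\ge j}\int_0^t(e_k-\bar e_k),\qquad \sigma_j=\frac1{D_j}\sum_{j(k)\ge j}v_k .$$
Note that $\sigma_{j+1}\le\sigma_j/2$. Let $Z_j$ solve
$$\dot Z_j=\dot\Xi_j-D_j\operatorname{sat}(Z_j/\sigma_j),\qquad Z_j(0)=0,$$
where $\operatorname{sat}$ truncates to $[-1,1]$. Put $G_j=Z_j-Z_{j+1}$, with $Z_{J+1}=0$.

For $m\ge1$, the *$m$th loan* on a path $F\ge0$ is
$$\mathcal L_{j,m}F=\Big[\min\big\{(F-2^{(m-1)/2}\sigma_j)^+,\ (2^{m/2}-2^{(m-1)/2})\sigma_j\big\}\Big]_{32^{-m}D_j}.$$
It lies in $[0,2^{m/2}\sigma_j]$. The sum $\mathcal L_jF=\sum_m\mathcal L_{j,m}F$ is at least $F-\sigma_j$. The rates at which the loans rise add up to at most $(\dot F)^+$.

Now define
$$O_j=\sigma_j+G_j+\mathcal L_jG_j^-\ \ge0,\qquad \bar O_j=[O_j]_{D_j},$$
$$L_{j,m}=\mathcal L_{j,m}G_j^-+\mathcal L_{j,m}\bar O_j .$$
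The *stock* of block $j$ is
$$Y_j=9\sigma_j+G_j+\sum_{m\ge1}L_{j,m}-\sum_{m=1}^{J-j}L_{j+m,m}.\tag{6}$$
So $L_{j,m}$ is borrowed from block $j-m$, or by idling servers if $m>j$.

**Step 4 (Clocks).** Let $\beta_k=b_k/20$ and $\alpha_k=-\sum_j\theta_{kj}\dot Y_j$. Define
$$\chi_k(\alpha)=\alpha+\beta_k-\ell_k\big((\alpha+2\beta_k+2d_k)^+\big),$$
$$q_k(t)=\sup_{s\le t}\int_s^t\{\alpha_k-\chi_k(\alpha_k)\}.$$
The station is asked to work off stock at rate $\alpha_k$. The *debt* $q_k$ records what diminishing returns prevent it from doing. Put
$$T_k=\sum_j\theta_{kj}Y_j+q_k+Lw_k\log(2+\rho_k/b_k),$$
$$\bar T_k=[T_k]_{\delta_k/4},\qquad s_k(t)=t-\bar T_k(t)/\rho_k .$$

**Step 5 (Service).** Give station $k$
$$a_k(t)=a_k^0+e_k(t)+\alpha_k(t)+3\beta_k$$
servers. To link the real and virtual queues, define
$$H(x)=\int_{s(0)}^xw\,r(Q(x'))\,dx',\qquad U(t)=H(s(t))+\bar T(t)-T(t),$$
and let $U^*$ be the running maximum of $U$.

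Service completions are simulated while the station is empty. They are marked at random so that those of a first kind occur at rate $\dot U^*/w$ and those of a second kind at rate $\beta/w$. Any others are ignored by the policy. Lemma 5 shows that the allocation suffices for this.

By the usual time-change representation, the two kinds are counted by $\Pi(U^*(t))$ and $\Pi'(t)$. Here $\Pi$ and $\Pi'$ are independent Poisson processes of rates $1/w$ and $\beta/w$. The virtual queue is
$$Q(x)=Q(s(0))+A(s(0),x]-\Pi(H(x)),$$
where $A$ counts the station's arrivals. The state $Q(s(0))\sim\pi$ and the arrivals at negative times are simulated.

The $Q_k$ are therefore independent stationary chains. Since $s(t)\le t$ and $H(s(t))\le U^*(t)$, the value $Q(s(t))$ is known at time $t$.

### 3.3. The clock policy is admissible

Let $x=(\alpha^++2\beta+2d)/\delta$, which is at most $\alpha^+/\delta+1/500$. Lemma 1 gives
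$$\ell(x\delta)\le b(x+16x^2)\le b(1/100+41x^2).$$
Therefore
$$\chi(\alpha)\ge\alpha+\beta/2-82b(\alpha^+/\delta)^2.\tag{7}$$
Since $\chi$ is nondecreasing, it follows that $\chi(\alpha)\ge\min(\alpha,0)$.

**Lemma 4.** *The construction is well defined, and $T_k$ and $s_k$ are determined by $Q_1,\dots,Q_{k-1}$. Moreover:*

(i) *$1/2\le\dot s_k\le3/2$, $\ -40\gamma\delta_k\le-\dot T_k\le\chi_k(\alpha_k)$ and $\bar T_k\le4T_k$;*

(ii) *$e_k-\bar e_k\le2d_k$, $\ |e_k-\bar e_k|\lesssim d_k+y_k^-$ and $\bar e_k\lesssim\gamma b_k$;*

(iii) *$\dot Y_j\le40D_j$, and $0\le Y_j\le\hat Y_j\le4Y_j$, where $\hat Y_j=8\sigma_j+\bar O_j+\mathcal L_j\bar O_j$.*

*Proof.* The stock $Y_j$ involves only stations $l$ with $j(l)\ge j$. If $I_k$ meets $B_j$, all these have $l<k$. We may therefore argue by induction on $k$, proving (ii) from (i), (iii) from (ii) for earlier stations, and (i) from (iii).

(ii) We have $\bar e\ge\psi(-40\gamma\delta)$, and by Lemma 1(i), $e\le\dot sy^++\psi(-40\gamma\delta)$. This gives the first bound. In zone $j$,
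$$\dot sy^-+40\gamma\delta\le43\gamma\delta^-(2^jb),$$
so the $\psi$ term is at most $43\gamma2^jb$. The top behaves like zone 0. Now (4) gives $\bar e\lesssim\gamma b\lesssim d$, and the second bound follows.

(iii) By (ii) and (5), $\dot G_j\le15D_j$. Hence each of $O_j$, $\bar O_j$ and $\mathcal L_j\bar O_j$ rises at rate at most $15D_j$. The last sum in (6) falls at rate at most $D_j$, so $\dot Y_j\le40D_j$.

That sum is at most $2\sum_m2^{-m/2}\sigma_j\le5\sigma_j$. Thus $Y_j\ge2\sigma_j+\bar O_j$, and $0\le\hat Y_j-Y_j\le\bar O_j+5\sigma_j\le3Y_j$.

(i) By (iii), $\alpha\ge-40\gamma\delta$. Either $\dot q=\alpha-\chi(\alpha)$, or $\dot q=0\ge\alpha-\chi(\alpha)$. So $-\dot T=\alpha-\dot q$ lies between $\min(\alpha,0)$ and $\chi(\alpha)$. The slope of $\bar T$ then lies in $[-\delta/4,40\gamma\delta]$, which gives the bounds on $\dot s$.

Finally, replace each $Y_j$ by $\hat Y_j$ in the definition of $T$. The result lies between $T$ and $4T$, and falls at rate at most $2\gamma\delta+\beta\le\delta/4$. It therefore dominates $\bar T$. ∎

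**Lemma 5.** *If $\gamma$ is small enough, then $a_k\ge\phi_k((\dot U_k^*+\beta_k)/w_k)$ for every $k$, and at most $S$ servers are used.*

*Proof.* Differentiation gives $\dot U=\rho+\dot sy-\dot T$. Put $z=\dot sy+\alpha+2\beta$, so that
$$-\dot sy^--40\gamma\delta\le z\le\alpha+2\beta+2d .$$
If $z\le0$, then $a-\beta\ge a^0+z+\psi(z)$, which supports the service rate $\lambda+z/w$. If $z>0$, then $a-\beta\ge a^0+z$, which supports $\lambda+\{z-\ell(z)\}/w$. In either case,
$$a-\beta\ge\phi\big(\lambda+\{\dot sy+\chi(\alpha)+\beta\}/w\big)\ge\phi\big((\dot U+\beta)/w\big).$$
In particular $a\ge\beta\ge\phi(\beta/w)$. Since $\dot U^*\le(\dot U)^+$, the first claim follows.

For the second claim, (6) gives
$$\sum_k\alpha_k=-\dot Z_0-\sum_j\sum_{m>j}\dot L_{j,m}.$$
The last term, with its sign, is at most $\sum_j\sum_{m>j}2\cdot32^{-m}D_j\lesssim\gamma\varepsilon$. Also $\dot\Xi_0-\dot Z_0\le D_0$. The stations with $j(k)=-1$ contribute at most $12D_{-1}$ to $\sum(e_k-\bar e_k)$.

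Adding the $\bar e_k$, the $3\beta_k$ and the static stations, the total allocation is at most
$$S-\varepsilon+9\varepsilon/20+O(\gamma\varepsilon).\qquad∎$$

### 3.4. The cost of the clock policy

We use three standard inequalities, each with exponent $p=80$. For the first two, see [3].

- A martingale $\mathcal M$ starting from zero satisfies $\mathbb E|\mathcal M_t|^p\lesssim\mathbb E\langle\mathcal M\rangle_t^{p/2}+\mathbb E\sum_{s\le t}|\mathcal M_s-\mathcal M_{s-}|^p$.
- Martingale differences satisfy $\|\sum\xi_k\|_p^2\lesssim\sum\|\xi_k\|_p^2$.
- (Kolmogorov.) Let $F$ be continuous, with
$$\|F(t)-F(s)\|_p\lesssim\sqrt{V|t-s|}.\tag{8}$$
Then the oscillation of $F$ over an interval of length $T$ has $p$-norm $\lesssim\sqrt{VT}$.

For $F$ satisfying (8), put
$$R_DF(t)=\sup_{s\le t}\{|F(t)-F(s)|-D(t-s)\}.$$
On any interval of length $V/D^2$, and for $x\ge1$,
$$\mathbb P(\sup R_DF>xV/D)\lesssim x^{-40}.\tag{9}$$
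Indeed, the event forces an oscillation exceeding $2^nxV/D$, for some $n\ge0$, on the interval with the same right end and length $2^{n+1}xV/D^2$. This has probability $\lesssim(2^nx)^{-40}$.

**Lemma 6.** *Let $g(x,n)$ be deterministic, with $\pi(g(x,\cdot))=0$. Suppose that $|g|\lesssim64^jd$ in zone $j$ and $|g|\lesssim d$ on the top. Then, over any interval of length $T$,*
$$\Big\|\int g(x,Q(x))\,dx\Big\|_p\lesssim\sqrt{vT}.$$

*Proof.* If $\lambda T<1$, the norm is $\lesssim dT\le\sqrt{vT}$ by (4).

Otherwise, let $G(x,\cdot)$ solve Poisson's equation for $g(x,\cdot)$:
$$\lambda\pi(n)\{G(x,n+1)-G(x,n)\}=-\sum_{m\le n}\pi(m)g(x,m)=\sum_{m>n}\pi(m)g(x,m).$$
Use the first sum in the zones and the second on the top. The increment of $G$ is then $\lesssim64^jd/(\lambda\eta_0)=64^jw$ in zone $j$, and $\lesssim w$ on the top. By (4), its $p$-norm is $\lesssim w$.

Adding to $\int g$ the increments of $G(x,\cdot)$ across the jumps of $Q$ gives a martingale. Subtracting them gives a martingale for the time-reversed chain, which has the same law as $Q$. This is the forward–backward decomposition of Lyons and Zheng [14]. The integral is the average of the two terminal values. The $p$th moment of each is
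$$\lesssim(\lambda w^2T)^{p/2}+\lambda w^pT\lesssim(vT)^{p/2}.\qquad∎$$

Condition on $Q_1,\dots,Q_{k-1}$. The clock $s_k$ is then deterministic, and we may change to virtual time. Lemma 6 shows that $\int_s^t(e_k-\bar e_k)$ has conditional mean zero and $p$-norm $\lesssim\sqrt{v_k(t-s)}$. These integrals are martingale differences in $k$. Hence $\Xi_j$ satisfies (8) with $V=\sigma_jD_j$.

Lemma 6 also applies to $d(y^-/d)^6$, centered at its mean, which is $\lesssim d$. Together with (9), this gives processes $R_k\ge0$ such that, for all $s\le t$,
$$\int_s^t(y_k^-/d_k)^6\lesssim(t-s)+R_k(t)/d_k,\qquad \mathbb ER_k(t)\lesssim v_k/d_k.\tag{10}$$

**Lemma 7.** *Uniformly in time, $\mathbb EY_j\lesssim\sigma_j$ and $\mathbb EL_{j,m}\lesssim2^{-8m}\sigma_j$.*

*Proof.* Put $\tau=\sigma_j/D_j$. Say that $F$ has *order* $\kappa$ if
$$\mathbb P(\sup|F|>x\sigma_j)\lesssim x^{-\kappa}$$
for $x\ge1$, on every interval of length $\tau$.

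Considering the last time at which $|Z_j|\le\sigma_j$ gives $|Z_j|\le\sigma_j+R_{D_j}\Xi_j$. Likewise $|Z_{j+1}|\le\sigma_j+R_{D_j}\Xi_{j+1}$. So $G_j$ has order 40 by (9).

Let $F\ge0$ have order $\kappa>12$. The loan $\mathcal L_{j,m}F$ vanishes unless $F$ exceeded $2^{(m-1)/2}\sigma_j$ within the preceding time $2^{11m/2}\tau$. It is therefore nonzero somewhere on a given interval of length $\tau$ with probability $\lesssim2^{(11-\kappa)m/2}$. It follows that $\mathcal L_jF$ has order $\kappa-11$, and that
$$\mathbb E\mathcal L_{j,m}F\lesssim2^{(12-\kappa)m/2}\sigma_j .$$
A union bound over past intervals shows that $[F]_{D_j}$ has order $\kappa-1$.

Hence $O_j$, $\bar O_j$ and $\hat Y_j$ have orders 29, 28 and 17, respectively. Both claims follow. ∎

The next lemma shows why loans are repaid slowly. Slow repayment limits the volume of new borrowing along every path, and so limits the waste which borrowing causes.

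**Lemma 8.** *Put $\Omega_i=\sigma_i+\sum_{j(l)=i}v_l/d_l$. If $\gamma$ is small enough, then uniformly in time*
$$\mathbb Eq_k\lesssim\sum_j\theta_{kj}\sum_{m=0}^{J-j}4^{-m}\Omega_{j+m}.$$

*Proof.* Fix $j$, and let
$$P_i=\sum_{j(l)=i}y_l^-/D_i,\qquad x_m=(\dot L_{j+m,m})^+/D_{j+m}.$$
By Lemma 4(ii), $(\dot G_i)^-\lesssim D_i(1+P_i)$. Hence $x_m\lesssim1+P_{j+m}$, and
$$(\dot Y_j)^-/D_j\lesssim1+P_j+\sum_{m\ge1}2^mx_m .$$
Apply the Cauchy–Schwarz inequality and the bound $8^mx^2\le16^mx+2^{-m}x^6$. This gives
$$\{(\dot Y_j)^-/D_j\}^2\lesssim1+\sum_{m\ge0}2^{-m}P_{j+m}^6+\sum_{m\ge1}16^mx_m .$$

By (5) and convexity,
$$P_i^6\lesssim\sum_{j(l)=i}(d_l/D_i)(y_l^-/d_l)^6,$$
and (10) bounds the integral of each term. The limit on repayment rates gives
$$\int_s^tx_m\le L_{j+m,m}(t)/D_{j+m}+2\cdot32^{-m}(t-s).$$
Combining these with Lemma 7, we obtain a universal $C_1$ and processes $\Theta_j\ge0$ such that
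$$\int_s^t\{(\dot Y_j)^-/D_j\}^2\le C_1(t-s)+\Theta_j(t),$$
$$D_j\mathbb E\Theta_j(t)\lesssim\sum_{m\ge0}4^{-m}\Omega_{j+m}.$$

By convexity again,
$$(\alpha_k^+/\delta_k)^2\le\gamma^2\sum_j\frac{|I_k\cap B_j|}{\delta_k}\{(\dot Y_j)^-/D_j\}^2 .$$
Choose $\gamma$ with $82\gamma^2C_1\le1/40$. Then the terms in $t-s$ are absorbed by $\beta/2=b/40$ in (7). What remains is $q_k\lesssim\sum_j\theta_{kj}D_j\Theta_j$. ∎

**Lemma 9.** *Uniformly in time, $\mathbb EN_k\lesssim\mathbb EQ_k+\mathbb ET_k/w_k+1$.*

*Proof.* Condition on $Q_1,\dots,Q_{k-1}$, and put
$$\tilde N(t)=Q(s(0))+A(s(0),t]-\Pi(U^*(t)).$$
Ignored completions can only shorten the real queue. The reflection formula therefore gives
$$N(t)\le\tilde N(t)^++\sup_{r\le t}\{-\tilde N(r)-\Pi'(r,t]\}^+.\tag{11}$$
The first term is at most $Q(s(t))+A(s(t),t]$. This has mean $\mathbb EQ+\bar T(t)/w$, and $\bar T\le4T$.

For the second term, write $U^*(r)=U(r')$ with $r'\le r$. Divide $[0,t]$ into cells at the times $t_i=(t-i/\lambda)^+$. Suppose that $r'\in[t_{i+1},t_i]$ and $r\in[t_{i'+1},t_{i'}]$, where $i'\le i$. Put
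$$x_0=s(t_{i+1}),\qquad n=\bar T(t_{i+1})/w\ \ge\ L\log(2+\rho/b).$$
Lemma 4(i) gives $\bar T-T\le\frac34\bar T$. With the bounds on speeds, this yields
$$U(r')\le H(x_0)+(\tfrac34n+4)w .$$

Since $Q(x_0)\ge0$, the expression in braces in (11) is at most $X_1-X_2-X_3$, where:

- $X_1$ counts the points of $\Pi$ in the interval of length $(\frac34n+4)w$ after $H(x_0)$;
- $X_2=A(x_0,t_{i'+1}]$;
- $X_3=\Pi'(t_{i'},t]$.

By the strong Markov property these are independent Poisson variables. Their means are $\frac34n+4$, at least $n+i-i'-1$, and $i'\beta/\rho$, respectively. Hence
$$\mathbb E(X_1-X_2-X_3)^+\lesssim\mathbb Ee^{(X_1-X_2-X_3)/10}\lesssim e^{-(n+i-i'+i'\beta/\rho)/100}.$$
The sum over $i'\le i$ is $\lesssim(2+\rho/b)^{-4}(1+\rho/\beta)\lesssim1$. ∎

*Proof of Theorem 2(ii).* Fix $\gamma$ to satisfy Lemmas 5 and 8. The policy is then admissible, and the static stations cost $\lesssim\Phi(\mathbf b)$.

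For the other stations, $\delta^-(y)\le\rho+y$ implies $\log(2+\rho/b)\lesssim n(b)$. Let $\bar c_j$ be the largest $c_l$ among the stations meeting $B_j$. Then $\bar c_j\le c_k$ whenever $j\le j(k)$. By (4) and Lemmas 7–9, the cost of these stations is
$$\lesssim\sum_kh_kn_k(b_k)+\sum_kv_k\Big\{\frac{c_k}{\Delta_k}+\sum_{j=0}^{j(k)}\frac{\bar c_j}{2^j\varepsilon}\Big\}.$$

If $c\le c_k$, then $\Delta(c)\le\Delta_k$. If $c\le\bar c_j$, then $\Delta(c)<2^{j+1}\varepsilon$. Summing a geometric series, we find that the term in braces is at most $5\int_0^{c_k}dc/\Delta(c)$. By (2), the cost is $\lesssim\Phi(\mathbf b)$. ∎

## 4. Station indices are not uniformly near-optimal

The budget in Theorem 2 depends on the whole system. We now ask whether each station could instead be calibrated from its own data.

**Definition 2.** A *monotone station index* assigns to each station type $(\lambda,h,\mu)$ and pool size $S$ a function $W(a,n)\in[0,\infty]$. This function is nonincreasing in the allocation $a$ and nondecreasing in the head count $n$. Its *greedy heuristic* allocates servers one at a time to a station of highest current index. Ties between types are broken in a fixed order.

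The index of [10] is of this kind, by Lemma 4 of that paper.

**Theorem 10.** *Take any monotone station index and any $R<\infty$. There is a system satisfying Assumption 1 on which the greedy heuristic costs more than $RC^{\rm opt}$. The system may be taken to have rates of the form $\mu_k(1-e^{-\eta_ka})$, with $M\le2$.*

*Proof.* Suppose that the heuristic is within a factor $R$ on all such systems. Let $g$ be a large integer, and allow constants to depend on $R$. Put
$$a_*=g^{40},\qquad S=(g^{24}+g^{34}+1)a_* .$$
Stations of types 1 and 2 have $\lambda=1$ and $\mu(a)=2(1-2^{-a/a_*})$. Their holding costs are $g^{10}$ and $1$, respectively. For both types, $a^0=a_*$ and $w=\rho\asymp a_*$.

Use the limiting law of Section 3.1. Write $\alpha_k=a_k-a_k^0$, and let $\varpi_k=\alpha_k-u_k\ge0$ be the waste. Then $\sum\mathbb E\varpi_k\le\varepsilon$.

For types 1 and 2, the marginal return at $a_*+i$ is $2^{-i/a_*}/w$. Summing these gives
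$$\varpi\gtrsim\min(|\alpha|,a_*)^2/a_*\quad(|\alpha|\ge2),\qquad (u^+)^2\lesssim1+a_*\varpi.\tag{12}$$
It also gives $\delta(b)\gtrsim\sqrt{a_*b}$ and $n(b)\lesssim\sqrt{a_*/b}$ for $1\le b\le a_*$.

*A first system.* Take one station of each type. Add a third with $\mu_3(a)=1-2^{-a}$, choosing $\lambda_3$ so that $a_3^0=S-2a_*-g^{20}$. Then $\varepsilon=g^{20}$, and summing marginal returns gives $\alpha_3^-\le\varpi_3$.

Take $h_3$ sufficiently small and every $b_k=\varepsilon$. Theorem 2(ii) gives $C^{\rm opt}\lesssim g^{20}$, so the heuristic has $\mathbb EN_1\lesssim g^{10}$.

For $F=\{1,2\}$ we have $\mathbb EU_F^+\le\varepsilon+\mathbb E\alpha_3^-\le2\varepsilon$. Lemma 3, with $1/\theta=wg^{19}$, gives $\mathbb P(N_1+N_2\le2g^{19})\lesssim1/g$. Hence the event
$$\mathcal G=\{N_1\le g^{11},\ N_2\ge g^{19}\}$$
has probability $1-O(1/g)$.

Lemma 3 also gives $\mathbb Eu_1^+\gtrsim g^{30}$, while (12) gives $\mathbb E(u_1^+)^2\lesssim g^{60}$. By the Cauchy–Schwarz inequality, $\mathbb E[\alpha_1^+;\mathcal G]\gtrsim g^{30}$.

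It follows that in some state of $\mathcal G$ the heuristic chooses
$$\alpha_1>2g^{29}\quad\text{and}\quad\alpha_2<-g^{29}.$$
Otherwise $\alpha_1\le2g^{29}+\varepsilon+\alpha_3^-$ throughout $\mathcal G$, and this bound has mean $O(g^{29})$.

In that state, the last server given to station 1 outranks the first server denied to station 2. By monotonicity, the following holds in *every* system with pool size $S$:

(∗) If a type 1 station has $N\ge g^{11}$ and a type 2 station has $N\le g^{19}$, then the former has $\alpha>2g^{29}$ or the latter has $\alpha<-g^{29}$.

*A second system.* Take $g^{24}$ stations of type 1 and $g^{34}$ of type 2, so that $\varepsilon=a_*$. Use the budgets $g^{16}$ and $g^6$ for the two types. Theorem 2(ii) gives $C^{\rm opt}\lesssim g^{51}$.

Under the heuristic, some type 2 station therefore has $\mathbb EN\lesssim g^{17}$ and $\mathbb E\varpi\le3g^6$. Some type 1 station has $\mathbb E\varpi\le g^{16}$. For the latter, (12) gives $\mathbb Eu^+\lesssim g^{28}$. Lemma 3, with $1/\theta=wg^{11}$, then gives $\mathbb P(N<g^{11})\lesssim1/g$.

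So these two stations satisfy the hypothesis of (∗) with probability $1-O(1/g)$. By (12), their combined mean waste is $\gtrsim g^{58}/a_*=g^{18}$. But it is at most $g^{16}+3g^6$, a contradiction for large $g$. ∎

**Remark.** The two systems isolate the two sums in (1). In the first, the costly queue must be kept short by vigorous transfers of servers. In the second, the same transfers waste too much. A station index cannot tell which system it is in.

## 5. Conclusions and proposals for further work

For the server pool, the optimal cost is governed by each station's own trade-off between waste and delay, together with a conservation law in which cheaper stations lend their flexibility. One convex program captures both effects and yields a uniformly near-optimal policy. Monotone indices calibrated in isolation cannot do so.

The results have limits. The universal constant is very large, and the clock policy is randomized and uses the past. Theorem 2 therefore makes no claim to improve on the heuristic of [10] for small test problems. It would be valuable to obtain a good constant from a greedy heuristic whose indices are calibrated from the minimizing budget.

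Convexity of marginal returns enters only through Lemma 1(iii), and we have not treated concave rates with a sharp cap. Nor do we know whether the safety stock can be removed when $M=\infty$. The asset management model of [10] remains to be studied from this point of view.
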